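\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbf T}
\newcommand{\vv}{\mathbf v}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sub}{\overline{\Lambda}^*_P}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of Wolansky's theorem on optimal transportation in a prescribed pressure field}
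\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wolansky's theorem concerns the transport of two arbitrary probability measures on the flat torus under the Lagrangian $|v|^2/2+P(x,t)$, with $P$ of class $C^1$. It says that the Kantorovich, Lagrangian and Eulerian formulations have the same value and that, if $P$ is semiconcave, one locally Lipschitz flow carries all optimal orbits of measures.

We give a short, self-contained proof. A single application of the Hahn--Banach theorem, on the space of minimal curves, solves the three problems together. A single inequality, written in the frame of a moving particle, gives the regularity. The flow then follows by repeating the duality on subintervals. Three points of the original statement fail if read literally; we give counterexamples and prove the corrected assertions.
\end{abstract}

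\section{Introduction}

\subsection{Motivation}
A cloud of non-interacting particles with density $\rho$ and velocity $\nabla_x\phi$, driven by the force $\nabla_xP$, obeys the Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\phi_t+\tfrac12|\nabla_x\phi|^2=P
\end{equation}
and the continuity equation $\rho_t+\nabla_x\cdot(\rho\nabla_x\phi)=0$. The same pair describes the phase and intensity of a wave function in the semiclassical limit. Suppose that the cloud is observed at times $0$ and $T$, and that its velocity is never observed. Wolansky \cite{W} showed that the principle of least action recovers a velocity field and a flow from these data, however singular the two observed distributions are. The purpose of this paper is to prove his theorem by elementary means.

\subsection{Historical background}
Kantorovich \cite{K} turned Monge's transport problem into a linear program. For the quadratic cost, which corresponds to $P\equiv0$, Brenier \cite{Br} found the optimal map, and Benamou and Brenier \cite{BB} gave the dynamical formulation.

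The proof in \cite{W} develops compactness and regularization for orbits of measures. It obtains duality from a minimax theorem, through a strictly convex perturbation and $L^p$ estimates. Regularity comes from pairs of forward and backward solutions of \eqref{HJ}, and the flow from a uniqueness argument for the continuity equation.

The closest other work is that of Bernard and Buffoni \cite{BeB}, who treat $C^2$ Tonelli Lagrangians with a complete flow on compact manifolds by the methods of Mather \cite{Ma} and Fathi \cite{F}. They take Kantorovich duality as known, lift plans to measures on extremals, compare forward and backward solutions, and construct a $C^1$ sub-solution with which they characterize the optimal measures and currents. Another route combines Kantorovich duality, displacement interpolation and Mather's shortening lemma \cite[Chapters 5, 7, 8]{V} with the superposition principle (\cite[Theorem 8.2.1]{AGS}, \cite{Be}). See also \cite{FF} for non-compact manifolds, \cite{R} for Lipschitz regularity without convexity, and \cite{L} for a recent account of the equivalent formulations in the case of smooth densities.

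\subsection{Objectives and main results}
We compare the problem {\bf K} on transport plans, the problem {\bf L} on orbits of measures, and the problem {\bf E} on sub-solutions of \eqref{HJ}. The theorem is stated in Section~\ref{sec:main}, and its proof has three steps.
\begin{description}
\item[1) Duality.] The minimal curves form a compact space $\Gamma$. The Hahn--Banach theorem on $C(\Gamma)$ gives a measure on $\Gamma$ whose mean action equals the dual value. Its endpoints solve {\bf K} and its time marginals solve {\bf L}. No plan has to be lifted to curves, and no compactness or regularization of orbits is needed.
\item[2) Regularity.] Seen from a particle that follows an optimal curve, the pressure is at most quadratic and the sub-solution vanishes at the origin. Two straight segments then bound the sub-solution above and below by paraboloids. This replaces the backward solution, the semiconcavity of the cost and the $C^1$ sub-solution.
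\item[3) The flow.] Step 1, applied on three subintervals, shows that an optimal plan between two times of a minimizer moves mass along optimal curves. This gives support, transport and optimality at once, without the superposition principle or a uniqueness theorem for the continuity equation.
\end{description}

The ideas behind these steps have precedents. Hahn--Banach proofs of the static Kantorovich duality are well known; see Edwards \cite{Ed}. Testing the continuity equation against sub-solutions is standard \cite{BB,OV,W}. Calibrated curves, their variation on both sides of a point, and the passage from a two-sided quadratic bound to a Lipschitz gradient are taken from Fathi \cite[\S4.11]{F}. The splitting of the optimal cost over subintervals appears in \cite{BeB} and \cite[Chapter 7]{V}. For $P\equiv0$ we use the same convexity as \cite{W}, in the manner of Minty \cite{Mi}. Our contribution is to run the duality directly on curves, to reduce the regularity to one inequality that needs no second derivative of $P$, and to show that nothing further is required.

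We use without proof only textbook analysis: weak compactness in $H^1$ and the theorems of Arzel\`a--Ascoli, Hahn--Banach, Riesz, Rademacher, McShane and Cauchy--Lipschitz. No result on optimal transport or on Hamilton--Jacobi equations is assumed. The Appendix contains only examples.

\begin{center}{\bf List of symbols and definitions}\end{center}
\begin{itemize}
\item $\Omega=\R^n/\mathbb Z^n$, $I=[0,T]$, $I_0=(0,T)$, $\Omega_I=\Omega\times I$, $\Omega_{I_0}=\Omega\times I_0$. Functions on $\Omega$ are also viewed as periodic functions on $\R^n$.
\item $\cM$ is the set of Borel probability measures on $\Omega$, with the weak topology. A \emph{plan} between two of them is a measure on $\Omega\times\Omega$ having them as marginals. The subscript $\#$ denotes push-forward.
\item $P\in C^1(\Omega_I)$ throughout, $G=\max|\nabla_xP|$, and $L(x,t,v)=\frac12|v|^2+P(x,t)$.
\item A \emph{curve} is an $H^1$ map $\gamma:[s,t]\to\Omega$, where $0\le s<t\le T$. Its action is $A_s^t(\gamma)=\int_s^tL(\gamma(r),r,\dot\gamma(r))\,dr$.
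\item $J_s^t(x,y)$, written $J_P(x,y,s,t)$ in \cite{W}, is the infimum of $A_s^t$ over all curves in the torus from $x$ to $y$. A curve attaining it is \emph{minimal}.
\end{itemize}

\section{Orbits of points and of measures}

\begin{lemma}\label{lem:curves}
Fix $s<t$. Any two points are joined by a minimal curve, and $J_s^t$ is Lipschitz on $\Omega\times\Omega$. The minimal curves satisfy
\begin{equation}\label{newton}
\ddot\gamma(r)=\nabla_xP(\gamma(r),r)
\end{equation}
and form a compact subset of $C^1([s,t];\Omega)$.
\end{lemma}

\begin{proof}
Comparison with a segment bounds $\int|\dot\gamma|^2$ for nearly minimal curves, uniformly in the endpoints. So a minimizing sequence has a subsequence converging uniformly and weakly in $H^1$, and the limit is minimal by lower semicontinuity. The first variation gives \eqref{newton} in distributions, hence classically. Thus minimal curves have bounded energy and $|\ddot\gamma|\le G$, and are bounded in $C^2$.

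Displace the ends of a minimal curve by bounded vectors $h,k$, by adding an affine function of time. The action changes by $O(|h|+|k|)$, so $J_s^t$ is Lipschitz. The condition $A_s^t(\gamma)=J_s^t(\gamma(s),\gamma(t))$ is therefore closed in $C^1$, and Arzel\`a--Ascoli gives compactness.
\end{proof}

We write $\Gamma$ for the compact space of minimal curves on $I$, and $R$ for their largest speed.

\begin{definition}
Let $\mu=\mu_{(t)}dt$ with $\mu_{(t)}\in\cM$. A \emph{lifting} of $\mu$ is a positive measure $\nu$ on $\Omega_I\times\R^n$ with marginal $\mu$ on $\Omega_I$, such that $\int|v|^2d\nu<\infty$ and
\[
\int(\phi_t+v\cdot\nabla_x\phi)\,d\nu=0\qquad\text{for all }\phi\in C_c^1(\Omega_{I_0}).
\]
The orbits that have a lifting form the set $\mathbf H_2$, and $\|\mu\|_2^2=\inf_\nu\int|v|^2d\nu$.
\end{definition}

\begin{lemma}\label{lem:orbits}
If $\mu\in\mathbf H_2$, then $t\mapsto\mu_{(t)}$ is continuous on $I$ after a change on a null set. For this version, any lifting $\nu$, and any $\phi$ of class $C^1$ near $\Omega\times[s,t]$,
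\begin{equation}\label{cont}
[\phi]_s^t:=\int\phi(\cdot,t)\,d\mu_{(t)}-\int\phi(\cdot,s)\,d\mu_{(s)}
=\int_{\Omega\times[s,t]\times\R^n}(\phi_t+v\cdot\nabla_x\phi)\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
Test against $\theta(r)\phi(x,r)$ with $\theta$ compactly supported. The distributional derivative of $r\mapsto\int\phi(\cdot,r)\,d\mu_{(r)}$ is then the time marginal of $(\phi_t+v\cdot\nabla_x\phi)\nu$, which is an $L^1$ function. A countable dense family of functions $\phi=\phi(x)$ gives the continuous version, and integration gives \eqref{cont}.
\end{proof}

\section{Main results}\label{sec:main}

As in \cite{W}, let $\Sub$ be the set of \emph{generalized sub-solutions}. These are the Lipschitz functions $\phi$ on $\Omega_I$ with $\frac d{dt}\phi(\gamma(t),t)\le L(\gamma(t),t,\dot\gamma(t))$ for a.e.\ $t$, along every $C^1$ curve $\gamma$. Since minimal curves are $C^1$, this condition on a Lipschitz function is equivalent to
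\begin{equation}\label{sub}
\phi(y,t)-\phi(x,s)\le J_s^t(x,y)\qquad(x,y\in\Omega,\ \ 0\le s<t\le T).
\end{equation}

\begin{definition}
For $\mu_0,\mu_1\in\cM$, the values of the problems {\bf K}, {\bf L} and {\bf E} are
\begin{align*}
\cK&=\inf\Big\{\int J_0^T\,d\lambda:\ \lambda\text{ is a plan between }\mu_0\text{ and }\mu_1\Big\},\\
\cL&=\inf\big\{L_P(\mu):\ \mu\in\mathbf H_2,\ \mu_{(0)}=\mu_0,\ \mu_{(T)}=\mu_1\big\},\\
\cE&=\sup\big\{E(\phi):\ \phi\in\Sub\big\},
\end{align*}
where
\[
L_P(\mu)=\tfrac12\|\mu\|_2^2+\int P\,d\mu=\inf_\nu\int L\,d\nu,
\qquad
E(\phi)=\int\phi(\cdot,T)\,d\mu_1-\int\phi(\cdot,0)\,d\mu_0 .
\]
\end{definition}

\begin{maintheorem}
Let $P\in C^1(\Omega_I)$ and $\mu_0,\mu_1\in\cM$. Then
\[
\cK=\cL=\cE,
\]
all three values are attained, and some maximizer of {\bf E} solves \eqref{HJ} almost everywhere.

Suppose also that, for some positive function $C\in L^1_{loc}(I_0)$,
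\begin{equation}\label{C}
x\mapsto P(x,t)-C(t)|x|^2\quad\text{is concave on $\R^n$ for each }t\in I_0 .
\end{equation}
Then for every maximizer $\psi$ of {\bf E} there is a closed set $K\subset\Omega_I$ with the following properties. Here $K_0=K\cap\Omega_{I_0}$, and $\mu$ is any minimizer of {\bf L}.
\begin{description}
\item[i)] At every point of $K_0$, $\psi$ is differentiable and satisfies \eqref{HJ}. Its differential $(\nabla_x\psi,\psi_t)$ is bounded and locally Lipschitz on $K_0$.
\item[ii)] The field $\nabla_x\psi|_{K_0}$ has a bounded, locally Lipschitz extension to $\Omega_{I_0}$. The flow $\T_s^t$ $(s,t\in I_0)$ of any locally Lipschitz extension $\vv$ leaves $K_0$ invariant.
\item[iii)] The minimizer $\mu$ need not be unique, but $\supp\mu\subset K$. On $\supp\mu\cap\Omega_{I_0}$, the field $\nabla_x\psi$ is the same for all maximizers.
\item[iv)] For $s\in I_0$, the limits $\T_s^0=\lim_{t\to0}\T_s^t$ and $\T_s^T=\lim_{t\to T}\T_s^t$ exist uniformly and are continuous on $\{x:(x,s)\in K\}$, and on all of $\Omega$ if $\vv$ is bounded. Moreover,
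\[
(\T_s^t)_\#\mu_{(s)}=\mu_{(t)}\qquad(s\in I_0,\ t\in I).
\]
\item[v)] Let $0\le s<t\le T$, with $s\in I_0$ or $t\in I_0$. The optimal plan between $\mu_{(s)}$ and $\mu_{(t)}$ for the cost $J_s^t$ is unique. It equals $(\id,\T_s^t)_\#\mu_{(s)}$ if $s\in I_0$, and $(\T_t^s,\id)_\#\mu_{(t)}$ if $t\in I_0$. If $t\in I_0$ and the limit $\T_0^t=\lim_{\tau\to0}\T_\tau^t$ exists uniformly, it is a continuous optimal map from $\mu_0$ to $\mu_{(t)}$.
\item[vi)] If $P\equiv0$, one can choose $\psi\in C^{1,1}_{loc}(\Omega_{I_0})$ and $K=\Omega_I$. Then
\[
\T_s^t(x)=x+(t-s)\nabla_x\psi(x,s)\qquad(x\in\Omega,\ \ s,t\in I_0).
\]
\end{description}
\end{maintheorem}

\begin{remark}\label{rem:diff}
This is the Main Theorem of \cite{W}, with the uniqueness in (v) added and with three corrections. In each case the literal statement is false.
\begin{description}
\item[a)] In \cite{W}, (iv) and (v) assert unconditionally that a map $\T_0^t$ sends $\mu_0$ to $\mu_{(t)}$. An atom of $\mu_0$ may split, so no such map need exist (Example~\ref{ex:split}). The map that always exists is $\T_t^0$.
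\item[b)] Part (vi) of \cite{W} speaks of ``the'' optimal solution. It holds for a suitable maximizer, which is what the proof there addresses, but not for every maximizer (Example~\ref{ex:kink}).
\item[c)] No condition on the dependence of $C(t)$ on $t$ is written in \cite{W}. Some condition is necessary (Example~\ref{ex:C}). Ours admits every continuous or locally bounded $C$, with arbitrary growth at $0$ and $T$.
\end{description}
\end{remark}

\section{Dual representation}

\subsection{Sub-solutions as lower bounds}
Let $\phi\in\Sub$ be differentiable at a point of $\Omega_{I_0}$. Applying \eqref{sub} along short segments issuing from that point, we get there
\begin{equation}\label{point}
\phi_t+v\cdot\nabla_x\phi\le\tfrac12|v|^2+P\qquad\text{for all }v\in\R^n .
\end{equation}

\begin{lemma}\label{lem:weak}
$\cE\le\min(\cK,\cL)$.
\end{lemma}

\begin{proof}
Let $\phi\in\Sub$. Integrating \eqref{sub} against a plan gives $E(\phi)\le\cK$.

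By Rademacher's theorem, \eqref{point} holds a.e. For fixed $v$ it is affine in $(\phi,P)$ with constant coefficients. Hence the space-time mollifications $\phi^\eps,P^\eps$ satisfy it everywhere on $\Omega\times(\eps,T-\eps)$. Let $\nu$ be a lifting of an orbit from $\mu_0$ to $\mu_1$. For $\eps<s<t<T-\eps$, \eqref{cont} gives
\[
[\phi^\eps]_s^t\le\int_{\Omega\times[s,t]\times\R^n}\big(\tfrac12|v|^2+P^\eps\big)\,d\nu .
\]
Let $\eps\to0$, and then $s\to0$, $t\to T$. We obtain $E(\phi)\le\int L\,d\nu$, so $E(\phi)\le\cL$.
\end{proof}

\subsection{A measure on minimal curves}
We use the Hahn--Banach theorem in the following form. If $q$ is a real-valued, superadditive, positively homogeneous function on a real vector space and $a$ is a vector, then some linear functional $\Pi\ge q$ satisfies $\Pi(a)=q(a)$.

\begin{proposition}\label{prop:HB}
There are a probability measure $\Pi$ on $\Gamma$, under which $\gamma(0)$ and $\gamma(T)$ have laws $\mu_0$ and $\mu_1$, and Lipschitz functions $f,g$ on $\Omega$, such that
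\begin{equation}\label{HB}
\int A_0^T\,d\Pi=\int g\,d\mu_1-\int f\,d\mu_0,
\qquad
f(x)=\max_y\,[\,g(y)-J_0^T(x,y)\,].
\end{equation}
\end{proposition}

\begin{proof}
For $F\in C(\Gamma)$ put
\[
q(F)=\sup\Big\{\int g\,d\mu_1-\int f\,d\mu_0:\ f,g\in C(\Omega),\ \ g(\gamma(T))-f(\gamma(0))\le F(\gamma)\ \ \forall\gamma\in\Gamma\Big\}.
\]
Constant pairs give $q(F)\ge\min F$. Since any two points are joined by a curve of $\Gamma$, also $q(F)\le\max F$. Clearly $q$ is superadditive and positively homogeneous. Take a linear $\Pi\ge q$ with $\Pi(A_0^T)=q(A_0^T)$.

As $\Pi(F)\ge\min F$ for all $F$, the functional $\Pi$ is positive and $\Pi(1)=1$. By the Riesz theorem it is a probability measure. For $F(\gamma)=g(\gamma(T))-f(\gamma(0))$ we have
\[
\pm\Pi(F)\ge q(\pm F)\ge\pm\Big(\int g\,d\mu_1-\int f\,d\mu_0\Big),
\]
which identifies the laws of the endpoints.

It remains to attain the supremum $q(A_0^T)$, whose constraint reads $g(y)-f(x)\le J_0^T(x,y)$. Replace $g$ by $\min_x[f(x)+J_0^T(x,\cdot)]$, then $f$ by $\max_y[g(y)-J_0^T(\cdot,y)]$, and subtract $\max g$ from both. This preserves the constraint and does not lower the value. By Lemma~\ref{lem:curves}, the resulting pairs are uniformly Lipschitz and uniformly bounded. A uniform limit of a maximizing sequence of such pairs satisfies \eqref{HB}.
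\end{proof}

\section{Proof of main results}

\subsection{On the Hamilton--Jacobi equation}
Let $\psi$ satisfy \eqref{sub}. A curve $\gamma$ on $[s,t]$ is \emph{calibrated} by $\psi$ if its defect
\[
A_s^t(\gamma)-\psi(\gamma(t),t)+\psi(\gamma(s),s)
\]
vanishes. The defect is nonnegative and additive over adjacent intervals. Hence restrictions and concatenations of calibrated curves are calibrated. Calibrated curves are minimal, so they are $C^2$ and satisfy \eqref{newton}.

Suppose $\psi\in\Sub$ is differentiable at a point $(\gamma(r),r)\in\Omega_{I_0}$ of a calibrated curve, possibly an endpoint. Differentiation along $\gamma$ gives equality in \eqref{point} for $v=\dot\gamma(r)$. This $v$ therefore maximizes $v\cdot\nabla_x\psi-\frac12|v|^2$, and so
\begin{equation}\label{grad}
\nabla_x\psi=\dot\gamma(r),\qquad \psi_t+\tfrac12|\nabla_x\psi|^2=P\qquad\text{at }(\gamma(r),r).
\end{equation}

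We need two lemmas. The first is the classical Lax--Oleinik construction.

\begin{lemma}\label{lem:LO}
Let $f$ be Lipschitz on $\Omega$, and set
\begin{equation}\label{LO}
\psi(\cdot,0)=f,\qquad \psi(y,t)=\min_x\,[\,f(x)+J_0^t(x,y)\,]\quad(0<t\le T).
\end{equation}
Then $\psi\in\Sub$, and $\psi$ solves \eqref{HJ} almost everywhere.
\end{lemma}

\begin{lemma}\label{lem:frame}
Assume \eqref{C}. Let $0<\delta<T/4$ and $M=\frac1{2\delta}+\int_\delta^{T-\delta}C(r)\,dr$. If $\psi\in\Sub$ calibrates $\gamma$ and $\eta$ on $I$, then for all $t\in[2\delta,T-2\delta]$ and $h\in\R^n$,
\begin{gather}
|\psi(\gamma(t)+h,t)-\psi(\gamma(t),t)-\dot\gamma(t)\cdot h|\le M|h|^2,\label{taylor}\\
|\dot\eta(t)-\dot\gamma(t)|\le6M\dist(\eta(t),\gamma(t)).\label{lip}
\end{gather}
\end{lemma}

\subsection{Proof of auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:LO}]
Concatenation of curves gives \eqref{sub}. By \eqref{LO}, each $(y,t)$ with $t>0$ is the end of a calibrated curve $\gamma$ on $[0,t]$. Using the translate $\gamma+h$ as a competitor, we get
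\[
\psi(y+h,t)\le\psi(y,t)+\ell|h|,\qquad \ell=\Lip f+TG .
\]
So $\psi$ is $\ell$-Lipschitz in space. For $0\le s<t$, a constant curve gives $\psi(y,t)-\psi(y,s)\le(t-s)\|P\|_\infty$, while $\gamma$ gives
\[
\psi(y,t)-\psi(y,s)\ge A_s^t(\gamma)-\ell\int_s^t|\dot\gamma|\,dr\ge-(t-s)\big(\tfrac12\ell^2+\|P\|_\infty\big).
\]
Thus $\psi$ is Lipschitz. By \eqref{grad}, it solves \eqref{HJ} at each point of $\Omega_{I_0}$ where it is differentiable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Pass to the frame that moves with $\gamma$, by setting
\[
u_\gamma(h,t)=\psi(\gamma(t)+h,t)-\psi(\gamma(t),t)-\dot\gamma(t)\cdot h .
\]
Let $\xi:[a,b]\to\R^n$ be $C^1$, with $[a,b]\subset I_0$. The increment of $\psi$ along $\gamma+\xi$ is at most $A_a^b(\gamma+\xi)$, and along $\gamma$ it equals $A_a^b(\gamma)$. By \eqref{newton}, the increment of $\dot\gamma\cdot\xi$ is $\int_a^b(\dot\gamma\cdot\dot\xi+\nabla_xP(\gamma,r)\cdot\xi)\,dr$. Subtracting, and then using \eqref{C}, we find
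\begin{align}
u_\gamma(\xi(b),b)-u_\gamma(\xi(a),a)
&\le\int_a^b\Big(\tfrac12|\dot\xi|^2+P(\gamma+\xi,r)-P(\gamma,r)-\nabla_xP(\gamma,r)\cdot\xi\Big)dr\notag\\
&\le\int_a^b\Big(\tfrac12|\dot\xi|^2+C(r)|\xi|^2\Big)dr .\label{frame}
\end{align}
Note that $u_\gamma(0,\cdot)=0$. In \eqref{frame}, the segment from $(0,t-\delta)$ to $(h,t)$ gives $u_\gamma(h,t)\le M|h|^2$. The segment from $(h,t)$ to $(0,t+\delta)$ gives $-u_\gamma(h,t)\le M|h|^2$. This is \eqref{taylor}.

Write $\eta(t)=\gamma(t)+d$ with $|d|=\dist(\eta(t),\gamma(t))$. For $|h|>|d|$, \eqref{taylor} gives
\[
(\dot\eta(t)-\dot\gamma(t))\cdot h=u_\gamma(d+h,t)-u_\gamma(d,t)-u_\eta(h,t)\le6M|h|^2 .
\]
Take $h$ in the direction of $\dot\eta(t)-\dot\gamma(t)$ and let $|h|\downarrow|d|$ to obtain \eqref{lip}.
\end{proof}

\subsection{Proof of the main Theorem}

\paragraph{Equality and attainment.}
Take $\Pi,f,g$ from Proposition~\ref{prop:HB} and define $\psi$ by \eqref{LO}. Then $\psi(\cdot,T)\ge g$ by \eqref{HB}. Under $\Pi$, let $\lambda$ be the law of $(\gamma(0),\gamma(T))$ and let $\mu_{(t)}$ be the law of $\gamma(t)$. Let $\nu$ be the image of $\Pi\otimes dt$ under $(\gamma,t)\mapsto(\gamma(t),t,\dot\gamma(t))$. By the chain rule, $\nu$ is a lifting of $\mu=\mu_{(t)}dt$. Both $\int J_0^T\,d\lambda$ and $\int L\,d\nu$ equal $\int A_0^T\,d\Pi$. Hence Lemmas~\ref{lem:LO} and~\ref{lem:weak} give
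\[
\max(\cK,\cL)\le\int A_0^T\,d\Pi\le E(\psi)\le\cE\le\min(\cK,\cL).
\]
So the three values agree, and $\lambda$, $\mu$ and $\psi$ are optimal. By Lemma~\ref{lem:LO}, $\psi$ solves \eqref{HJ} a.e. This proves the first part of the theorem, which then holds on every subinterval of $I$ as well.

\medskip
Now assume \eqref{C} and let $\psi$ be any maximizer. Define
\[
K=K(\psi)=\{(\gamma(t),t):\ t\in I,\ \ \gamma\text{ is calibrated by $\psi$ on }I\}.
\]
These curves form a closed subset of $\Gamma$, so $K$ is compact.

\paragraph{Part (i).}
Let $\gamma$ be calibrated on $I$. Near its graph, use the $C^1$ coordinates $(h,t)\mapsto(\gamma(t)+h,t)$. The function $\psi(\gamma(t),t)+\dot\gamma(t)\cdot h$ is $C^1$, because its first term is a primitive of $L$ along $\gamma$. By \eqref{taylor}, $\psi$ differs from it by $O(|h|^2)$, locally uniformly in $t\in I_0$. So $\psi$ is differentiable at every point of $K_0$. By \eqref{grad}, it satisfies \eqref{HJ} there, with $\nabla_x\psi=\dot\gamma$, and thus $|\nabla_x\psi|\le R$.

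If $\eta$ is also calibrated on $I$ and $s,t\in[2\delta,T-2\delta]$, then \eqref{newton} and \eqref{lip} give
\[
|\dot\eta(s)-\dot\gamma(t)|\le G|t-s|+6M\big(\dist(\eta(s),\gamma(t))+R|t-s|\big).
\]
Hence $\nabla_x\psi$ is Lipschitz on $K\cap(\Omega\times[2\delta,T-2\delta])$, and so is $\psi_t=P-\frac12|\nabla_x\psi|^2$.

\paragraph{Part (ii).}
Take a smooth, locally finite partition of unity $\{\theta_j\}$ on $I_0$ with compact supports. Extend each component of $\nabla_x\psi$ from $K\cap(\Omega\times\supp\theta_j)$ by McShane's theorem and truncate it at $\pm R$. This gives Lipschitz fields $\vv_j$, and $\sum_j\theta_j\vv_j$ is a bounded, locally Lipschitz extension.

Let $\vv$ be any locally Lipschitz extension. Since $\Omega$ is compact, $\vv$ generates a flow of homeomorphisms $\T_s^t$, $s,t\in I_0$. By \eqref{grad}, every $\gamma$ calibrated on $I$ is an integral curve, so
\begin{equation}\label{flow}
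\T_s^t(\gamma(s))=\gamma(t).
\end{equation}
Thus $K_0$ is invariant.

Trajectories have speed at most $R$ in $K_0$, and at most $\sup|\vv|$ everywhere. This gives the uniform limits in (iv), and hence their continuity. It also extends \eqref{flow} to $s\in I_0$, $t\in I$.

\paragraph{Parts (iii)--(v).}
Let $\mu$ be a minimizer and let $0\le s<t\le T$. We claim:
\begin{quote}
$(*)$ If $\lambda$ is an optimal plan between $\mu_{(s)}$ and $\mu_{(t)}$ for $J_s^t$, then every point of $\supp\lambda$ has the form $(\gamma(s),\gamma(t))$, with $\gamma$ calibrated on $I$.
\end{quote}
Let $[a,b]$ run over the nondegenerate intervals among $[0,s]$, $[s,t]$, $[t,T]$. For each of them take an optimal plan $\lambda_a^b$ between $\mu_{(a)}$ and $\mu_{(b)}$ for $J_a^b$, with $\lambda_s^t=\lambda$. Any lifting $\nu$ of $\mu$ restricts to a lifting on $[a,b]$. So \eqref{sub} and the equality $\cK=\cL$ on $[a,b]$ give
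\[
[\psi]_a^b\le\int J_a^b\,d\lambda_a^b\le\int_{\Omega\times[a,b]\times\R^n}L\,d\nu .
\]
The left sides add up to $\cE$. The right sides add up to $\int L\,d\nu$, whose infimum over $\nu$ is $\cL=\cE$. Hence the first inequality is an equality on each interval.

The continuous, nonnegative function $J_a^b(x,y)-\psi(y,b)+\psi(x,a)$ therefore vanishes on $\supp\lambda_a^b$. In other words, each pair in this support is joined by a calibrated curve on $[a,b]$. Being compact, $\supp\lambda_a^b$ projects onto $\supp\mu_{(a)}$ and onto $\supp\mu_{(b)}$. So a calibrated curve joining a pair in $\supp\lambda$ can be continued by calibrated curves on $[0,s]$ and $[t,T]$. This proves $(*)$.

By $(*)$ and \eqref{flow}, every $(x,y)\in\supp\lambda$ satisfies $y=\T_s^t(x)$ if $s\in I_0$, and $x=\T_t^s(y)$ if $t\in I_0$. So $\lambda$ is the plan named in (v). Since an optimal plan exists, taking marginals gives (iv). If $\T_\tau^t$ converges uniformly as $\tau\to0$, then the limit is continuous and \eqref{flow} extends to $s=0$. The same argument then gives the last assertion of (v).

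Projecting $(*)$ shows that $\supp\mu_{(t)}\times\{t\}\subset K$ for all $t$, so $\supp\mu\subset K$. If $\psi'$ is another maximizer, so is $\bar\psi=(\psi+\psi')/2$, and hence $\supp\mu\subset K(\bar\psi)$. Since defects are nonnegative, a curve $\gamma$ calibrated by $\bar\psi$ is calibrated by both $\psi$ and $\psi'$. By (i) and \eqref{grad}, $\nabla_x\psi=\dot\gamma=\nabla_x\psi'$ along it, at all times in $I_0$. With Example~\ref{ex:split} for non-uniqueness, this proves (iii).

\paragraph{Part (vi).}
Let $P\equiv0$, and let $\psi$ be the maximizer built from \eqref{HB} and \eqref{LO}. In terms of periodic functions on $\R^n$,
\[
f(x)=\max_{y\in\R^n}\Big[g(y)-\frac{|y-x|^2}{2T}\Big],\qquad
\psi(z,t)=\min_{x\in\R^n}\Big[f(x)+\frac{|z-x|^2}{2t}\Big].
\]
Thus $f(x)+|x|^2/(2T)$ is a supremum of affine functions, and is convex.

Fix $(z,t)\in\R^n\times I_0$, let $x_0$ attain the minimum, and put $p=(z-x_0)/t$. Minimality says that $f(x_0+h)\ge f(x_0)+p\cdot h-|h|^2/(2t)$ for all $h$. Hence the convex function
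\[
\Phi(h)=f(x_0+h)+\frac{|Tp-h|^2}{2T}
\]
satisfies $\Phi(h)\ge\Phi(0)-|h|^2/(2t)$. Its directional derivatives at $0$ are therefore nonnegative, and $0$ is a global minimum. This means that $\psi(x_0+Tp,T)=f(x_0)+T|p|^2/2$. So the line $r\mapsto x_0+rp$, which passes through $(z,t)$, is calibrated on $I$.

It follows that $K=\Omega_I$. By (i), $\psi\in C^{1,1}_{loc}(\Omega_{I_0})$. The formula for the flow follows from \eqref{grad} and \eqref{flow}. \qed

\section{Appendix}
The following examples justify Remark~\ref{rem:diff}. In all of them $n=1$.

\begin{example}\label{ex:split}
Let $P\equiv0$, $T=1$, $\mu_0=\delta_0$ and $\mu_1=\delta_{1/2}$, so that $\cK=1/8$. For each $a\in[0,1]$, the orbit $\mu_{(t)}=a\delta_{t/2}+(1-a)\delta_{-t/2}$ has a lifting with $|v|=1/2$, and is therefore a minimizer. If $0<a<1$ and $0<t<1$, no map sends $\mu_0$ to $\mu_{(t)}$. The velocities $\pm1/2$ at the points $\pm t/2$ also show that the Lipschitz bounds in (i) and (ii) can only be local.
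\end{example}

\begin{example}\label{ex:kink}
Let $P\equiv0$ and $\mu_0=\mu_1=\delta_0$. The function $\psi(x,t)=\dist(x,0)^2/(2+2t)$ is of the form \eqref{LO}, and $E(\psi)=0=\cK$. So it is a maximizer and solves \eqref{HJ} a.e. It is not differentiable at $x=1/2$.
\end{example}

\begin{example}\label{ex:C}
Let $T=2$, let $\chi\not\equiv0$ be smooth with compact support in $(1,2)$, and set
\[
\psi(x,t)=\sum_{k\ge1}2^{-7k}\chi\big(2^k(t-1)\big)\sin\big(2\pi\,2^{4k}x\big),
\qquad P=\psi_t+\tfrac12\psi_x^2 .
\]
The terms have disjoint supports in time. The $k$-th term has $C^1$ norm $O(2^{-3k})$, and its contribution to $P$ has $C^1$ norm $O(2^{-2k})$. Hence $\psi,P\in C^1(\Omega_I)$ and $\psi\in\Sub$. Each $P(\cdot,t)$ is smooth, so \eqref{C} holds with a finite $C(t)$ for every $t$. However, the second $x$-derivative of the $k$-th term has size of order $2^k$, so $\psi_x$ is not locally Lipschitz on $\Omega_{I_0}$.

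By Peano's theorem, choose integral curves $\gamma_1,\gamma_2,\dots$ of $\psi_x$ on $I$ whose graphs have dense union. They are calibrated by $\psi$. The orbit $\mu_{(t)}=\sum_j2^{-j}\delta_{\gamma_j(t)}$ has support $\Omega_I$, and for its own end measures
\[
L_P(\mu)\le\sum_j2^{-j}A_0^T(\gamma_j)=E(\psi).
\]
By Lemma~\ref{lem:weak}, $\mu$ is a minimizer and the sum equals $\cE$. So every maximizer $\psi'$ calibrates all the $\gamma_j$.

Suppose (i) and (iii) held for some maximizer $\psi'$ and some closed set $K$. Then $K=\Omega_I$, and $\psi'_x$ would be locally Lipschitz on $\Omega_{I_0}$. By \eqref{grad} it would agree with $\psi_x$ on a dense set, hence everywhere on $\Omega_{I_0}$. This is a contradiction.
\end{example}

\begin{thebibliography}{AGS}
\bibitem[AGS]{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.
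\bibitem[BB]{BB} J.-D. Benamou and Y. Brenier, \emph{A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem}, Numer. Math. {\bf 84} (2000), 375--393.
\bibitem[Be]{Be} P. Bernard, \emph{Young measures, superposition and transport}, Indiana Univ. Math. J. {\bf 57} (2008); arXiv:math/0701451.
\bibitem[BeB]{BeB} P. Bernard and B. Buffoni, \emph{Optimal mass transportation and Mather theory}, J. Eur. Math. Soc. {\bf 9} (2007), 85--121; arXiv:math/0412299.
\bibitem[Br]{Br} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. {\bf 44} (1991), 375--417.
\bibitem[Ed]{Ed} D. A. Edwards, \emph{A simple proof in Monge--Kantorovich duality theory}, Studia Math. {\bf 200} (2010), 67--77.
\bibitem[F]{F} A. Fathi, \emph{Weak KAM Theorem in Lagrangian Dynamics}, preliminary version no.~10, Lyon, 2008.
\bibitem[FF]{FF} A. Fathi and A. Figalli, \emph{Optimal transportation on non-compact manifolds}, Israel J. Math. {\bf 175} (2010), 1--59; arXiv:0711.4519.
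\bibitem[K]{K} L. V. Kantorovich, \emph{On the translocation of masses}, C. R. (Doklady) Acad. Sci. URSS {\bf 37} (1942), 199--201.
\bibitem[L]{L} H. Liu, \emph{A unified variational framework for optimal transport with Lagrangian costs}, arXiv:2607.15471 (2026).
\bibitem[Ma]{Ma} J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. {\bf 207} (1991), 169--207.
\bibitem[Mi]{Mi} G. J. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. {\bf 29} (1962), 341--346.
\bibitem[OV]{OV} F. Otto and C. Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. {\bf 173} (2000), 361--400.
\bibitem[R]{R} R. R\'{\i}os-Zertuche, \emph{Characterization of minimizable Lagrangian action functionals and a dual Mather theorem}, arXiv:1810.03433 (2018).
\bibitem[V]{V} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
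\bibitem[W]{W} G. Wolansky, \emph{Optimal transportation in the presence of a prescribed pressure field}, arXiv:math-ph/0306070 (2003).
\end{thebibliography}

\end{document}
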